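# Which tensors does a homotopy weighted colimit need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vokřínek wrote every homotopy weighted colimit as one conical homotopy colimit of tensors $K\otimes Dc$, where the objects $K$ depend on the weight and the indexing category. We determine exactly how far these objects can be restricted. A fixed set $S$ of objects of the base suffices for all weighted colimits if and only if it is dense in the underlying $\infty$-category of the base. In that case there is a canonical formula. We classify the sufficient sets for simplicial sets, categories, and connective complexes over a principal ideal domain, and the sufficient sets of unbounded complexes with finitely generated homology groups. Over several stable bases, including $K(n)$-local spectra, no tensors are needed.

## 1. Introduction

We use the setting of [Vo]. The base $\mathcal V$ is a cofibrantly generated closed symmetric monoidal model category, $\mathcal M$ is a model $\mathcal V$-category, and $\mathcal C$ is a small $\mathcal V$-category. Put $\mathcal P=[\mathcal C^{op},\mathcal V]$ and $\mathcal C^c=\mathcal C(-,c)$. Fix a cosimplicial resolution $\mathbb I^\bullet$ of the unit. The underlying $\infty$-category of a model category $\mathcal N$ is written $\mathcal N_\infty$.

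A *homotopy weighted colimit* is a weighted colimit $W\star D$ with $W\in\mathcal P$ projectively cofibrant and $D:\mathcal C\to\mathcal M$ pointwise cofibrant. The standing assumption in [Vo] is that $\mathcal C$ is *locally $\mathcal V$-flat*: tensoring with any hom-object preserves cofibrations and trivial cofibrations of $\mathcal V$.

### Previous results

The main theorem of [Vo, Theorem 2] states, under a further flatness assumption relative to $\mathcal M$, that
$$W\star D\simeq \operatorname*{hocolim}_{[n],\,c_0,\dots,c_n} Wc_n\otimes\mathcal C(c_{n-1},c_n)\otimes\dots\otimes\mathcal C(c_0,c_1)\otimes Dc_0 .$$
Shulman [Sh] had earlier derived weighted colimits by such bar constructions. Heine [He] has since proved a Bousfield–Kan formula of this kind for enriched $\infty$-categories. These formulas put no restriction on the objects with which one tensors.

Restrictions were known in special cases.

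* Over simplicial sets, tensors with simplices suffice ([Du1] for ordinary $\mathcal C$, [Vo, §2] in general).
* Over simplicial abelian groups, one can use simplices and finite sums $Dc_1\oplus\dots\oplus Dc_p$. Over unbounded complexes and over $\mathsf{Cat}$, some tensors are unavoidable [Vo, §2].
* In strict enriched category theory, Schäppi [Sc, Theorem 7.2.4] decomposes presheaves as conical colimits when the base has a dense autonomous generator.

### New results

Call $\mathcal C$ **admissible** if the projective model structure on $\mathcal P$ exists and every evaluation functor $\mathcal P_\infty\to\mathcal V_\infty$ preserves small colimits. Every locally $\mathcal V$-flat category is admissible. Over each base in Theorem C below, every $\mathcal C$ is admissible (Lemma 4). We make no flatness assumption relative to $\mathcal M$.

A set $S$ of cofibrant objects of $\mathcal V$ **suffices** if the following holds. For every admissible $\mathcal C$ and every $\mathcal M$, each homotopy weighted colimit $W\star D$ is weakly equivalent to the homotopy colimit of some small ordinary diagram whose values are weakly equivalent to objects $K\otimes Dc$ with $K\in S$.

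A set $S$ of objects of an $\infty$-category is **dense** if every object $X$ is canonically the colimit of the objects of $S$ over $X$.

**Theorem A.** *For a set $S$ of cofibrant objects of $\mathcal V$, the following are equivalent.*

* **(a)** *$S$ is dense in $\mathcal V_\infty$.*
* **(b)** *For every admissible $\mathcal C$ and every homotopy weighted colimit $W\star D$, the canonical map*
$$\operatorname*{colim}_{(K\otimes\mathcal C^c\to W)\in\mathcal A_{/W}}K\otimes Dc\longrightarrow W\star D$$
*is an equivalence in $\mathcal M_\infty$. Here $\mathcal A\subset\mathcal P_\infty$ is the full subcategory on the weights $K\otimes\mathcal C^c$ with $K\in S$.*
* **(c)** *$S$ suffices.*
* **(d)** *Whenever $\mathcal C$ is the free $\mathcal V$-category on a poset, every object of $\mathcal P_\infty$ is a retract of the colimit of a small diagram in $\mathcal A$.*

*Suppose these hold and all objects of $\mathcal V$ are fibrant. Then there is a point-set formula*
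$$W\star D\simeq\Bigg|\,n\mapsto\coprod_{K_0\otimes\mathcal C^{c_0}\to\dots\to K_n\otimes\mathcal C^{c_n}\to W}K_0\otimes Dc_0\,\Bigg|. \tag{1}$$
*The arrows are strict maps of weights. The $K_i$ range over the objects $\mathbb I^{k_1}\otimes\dots\otimes\mathbb I^{k_m}\otimes K\simeq K$ with $m\ge0$ and $K\in S$.*

The equivalence of (a)–(d) also holds for enriched $\infty$-categories over any presentably monoidal base, with no admissibility condition (§3). If $\mathcal V$ is combinatorial, then $\mathcal V_\infty$ is presentable and has a dense set, so one fixed set serves for all weighted colimits.

The implication (a)⇒(b) is in the spirit of the nerve theorems for monads [BMW, HM]. The converse makes the result optimal. Within a single $\infty$-category, density is strictly stronger than every object being *some* colimit of objects of $S$ [Ker, Tag 03VJ]. Theorem A shows that the difference disappears once all weights are considered.

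The next two theorems evaluate the criterion. When the unit alone is dense, every homotopy weighted colimit is one conical homotopy colimit of objects weakly equivalent to values of $D$.

**Theorem B (stable bases).**

1. *Let $\mathcal V_\infty$ be stable with a set $G$ of compact generators. If, for each $g\in G$, the set $S$ contains $\Sigma^ng$ for arbitrarily negative $n$, then $S$ is dense.*
2. *Let $R$ be an $E_\infty$-ring with $\pi_*R$ Noetherian. The unit of $\mathrm{Mod}_R$ is dense if and only if the elements of positive degree generate the unit ideal of $\pi_*R$. Otherwise the unit does not even generate $\mathrm{Mod}_R$ under iterated colimits. The "if" direction needs no Noetherian hypothesis.*
3. *For $1\le n<\infty$, the unit is dense in $K(n)$-local spectra and in $T(n)$-local spectra.*

For sets of compact generators that contain $0$ and are closed under shifts, part 1 follows from work of Hedenlund and Oldervoll [HO, Proposition 5.4.5]. Here the set of shifts may be arbitrarily sparse.

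**Theorem C (the bases studied in [Vo]).** *Let $R$ be a principal ideal domain, possibly a field. Retracts are taken in the homotopy category.*

1. *For simplicial sets, $S$ suffices if and only if it has a nonempty member.*
2. *For $\mathsf{Ch}_{\ge0}(R)$ or simplicial $R$-modules, $S$ suffices if and only if every $R^r$, $r\geq 1$, is a retract of a member of $S$.*
3. *For $\mathsf{Ch}(R)$, suppose each homology group of each member of $S$ is finitely generated. Then $S$ suffices if and only if, for arbitrarily negative $n$, some $K\in S$ has $H_nK$ not torsion.*
4. *For $\mathsf{Cat}$ with the folk model structure, $S$ suffices if and only if the poset $[2]$ is a retract of a member of $S$.*

For example, every dg homotopy weighted colimit is one conical homotopy colimit of the objects $\Sigma^{-2^j}Dc$. Over connective complexes, the powers $(Dc)^{\oplus r}$ suffice, but no bound on $r$ is possible. This contrasts with the classical fact that $R^2$ is dense in the ordinary category of modules.

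Finally, some hypothesis on $\mathcal C$ is needed, both here and in [Vo].

**Proposition D.** *There are $\mathcal V$ and $\mathcal C$ for which the projective model structure exists, and a homotopy weighted colimit $W\star D$ that is not the homotopy colimit of any diagram of objects $K\otimes Dc$ with $K$ cofibrant.*

To my knowledge these results are new, apart from the special cases credited above.

### Standard facts used

* **(F1)** For a model category $\mathcal N$, the $\infty$-category $\mathcal N_\infty$ is locally small and cocomplete, and homotopy colimits compute its colimits. For a small category $J$, the localization of $\mathrm{Fun}(J,\mathcal N)$ at the pointwise weak equivalences is $\mathrm{Fun}(J,\mathcal N_\infty)$. Quillen adjunctions induce adjunctions. See [Ci, Chapter 7].
* **(F2)** Every small $\infty$-category receives a cofinal functor from a poset [Ker, Tag 02NB]. Right adjoints are cofinal. Here "cofinal" means that restriction does not change colimits.
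* **(F3)** If $b^\bullet$ is a cosimplicial resolution of $b$, then $\mathrm{Map}(b,X)\simeq\operatorname{colim}_{[n]\in\Delta^{op}}\mathrm{Hom}(b^n,X)$ in spaces, naturally in fibrant $X$ [DK].

## 2. Three lemmas on density

Let $\mathcal E$ be a locally small $\infty$-category. We identify a set $S$ of objects with the full subcategory of objects equivalent to its members. The *canonical cone* of $X\in\mathcal E$ is the functor $(S_{/X})^\triangleright\to\mathcal E$ with vertex $X$.

Let $N_S:\mathcal E\to\mathrm{Psh}(S)$ be the restricted Yoneda functor. Then $S$ is dense if and only if $N_S$ is fully faithful [Ker, §8.4.1]. If $\mathcal E$ is cocomplete, $N_S$ has a left adjoint $L_S$. The counit
$$\varepsilon_X:T_SX:=L_SN_SX\longrightarrow X$$
is the map $\operatorname{colim}_{K\in S_{/X}}K\to X$.

Call a functor from $\mathcal E$ to a cocomplete $\infty$-category **$S$-generated** if it sends every canonical cone to a colimit cone. Thus $S$ is dense in a cocomplete $\mathcal E$ exactly when the identity is $S$-generated.

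**Lemma 1.**

1. *The functor $N_S$ is $S$-generated. So is $\mathrm{Map}(K,-)$ for $K\in S$.*
2. *$S$-generated functors are closed under small colimits, retracts, and postcomposition with colimit-preserving functors.*
3. *Let $(H_\alpha)$ be a jointly conservative family of colimit-preserving functors between cocomplete $\infty$-categories. If every $H_\alpha G$ is $S$-generated, so is $G$.*
4. *Suppose $\mathcal E$ is cocomplete, $S_0$ is dense, and each member of $S_0$ is a retract of a member of $S$. Then $S$ is dense.*

*Proof.* The functor $N_S$ sends the canonical cone of $X$ to the usual presentation of $N_SX$ as a colimit of representables. Evaluating at $K$ gives the rest of (1).

Part (2) holds because colimits commute with colimits and retracts of equivalences are equivalences. For (3), apply the $H_\alpha$ to the map $\operatorname{colim}_{S_{/X}}GK\to GX$.

In (4), the functor $N_{S_0}$ is $S$-generated by (1)–(3). Hence so is $L_{S_0}N_{S_0}\simeq\mathrm{id}$. ∎

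**Lemma 2.** *Let $U_c:\mathcal E'\to\mathcal E$ be a small, jointly conservative family of colimit-preserving functors between cocomplete locally small $\infty$-categories. Suppose they have left adjoints $F_c$. If $S$ is dense in $\mathcal E$, then $\mathcal A=\{F_cK: K\in S,\text{ all }c\}$ is dense in $\mathcal E'$.*

*Proof.* For $K\in S$, the functor $\mathrm{Map}(K,U_c-)\simeq\mathrm{Map}(F_cK,-)$ is $\mathcal A$-generated. By Lemma 1(3), $N_SU_c$ is $\mathcal A$-generated. By Lemma 1(2) and density of $S$, so is $L_SN_SU_c\simeq U_c$. By Lemma 1(3) again, so is the identity of $\mathcal E'$. ∎

The next lemma gives the converse in Theorem A. The idea is to apply the hypothesis to a canonical cone, regarded as a weight.

**Lemma 3.** *Let $\mathcal E$ be cocomplete. Suppose that, for every poset $J$, every functor $J\to\mathcal E$ is a retract of a small colimit of functors whose values all lie in $S$ or are initial. Then $S$ is dense.*

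*Proof.* Write $T=T_S$. The counit $\varepsilon$ is an equivalence on members of $S$, hence on their retracts.

It is also an equivalence on the initial object $\emptyset$. If some $K\in S$ maps to $\emptyset$, then $\emptyset$ is a retract of $K$. Otherwise $N_S\emptyset$ is the empty presheaf, and $T\emptyset$ is initial.

Fix $X\in\mathcal E$. By (F2), choose a poset $J_0$ and a cofinal functor $J_0\to S_{/X}$. Then $J=J_0^\triangleright$ is a poset. Let $Y:J\to\mathcal E$ be the restriction of the canonical cone of $X$. Since $T$ is $S$-generated, $TY$ is a colimit cone.

By hypothesis, $Y$ is a retract of some $Z=\operatorname{colim}_iZ_i$ in $\mathrm{Fun}(J,\mathcal E)$, where each $\varepsilon:TZ_i\to Z_i$ is an equivalence. By naturality, the composite
$$\operatorname{colim}_iTZ_i\longrightarrow TZ\xrightarrow{\ \varepsilon\ }Z$$
is an equivalence. So $\varepsilon:TZ\to Z$ has a section. The composite $Y\to Z\to TZ\to TY$ is then a section of $\varepsilon:TY\to Y$.

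Thus $Y$ is a retract of a colimit cone, and is itself a colimit cone. By cofinality, so is the canonical cone of $X$. ∎

## 3. Proof of Theorem A

**Lemma 4.** *A locally $\mathcal V$-flat $\mathcal C$ is admissible, and its cofibrant weights are pointwise cofibrant. Over the bases in Theorem C, every small $\mathcal C$ is admissible.*

*Proof.* In the flat case, the projective model structure exists [Vo, §1]. Its generating (trivial) cofibrations are the maps $i\otimes\mathcal C^{c'}$, for $i$ a generating (trivial) cofibration of $\mathcal V$. Evaluation at $c$ is a left adjoint and sends these to the (trivial) cofibrations $i\otimes\mathcal C(c,c')$. So it is left Quillen, which proves both claims. This covers simplicial sets and $\mathsf{Cat}$, where all objects are cofibrant.

The remaining bases satisfy the monoid axiom, so the projective model structure exists [SS, Theorem 6.1]. It is enough to show that evaluation preserves coproducts and pushouts in $\mathcal P_\infty$ [HTT, 4.4.2.7].

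The generating cofibrations of $\mathcal V$ are degreewise split injections. Hence all projective cofibrations are pointwise injective. Coproducts and pushouts in $\mathcal P_\infty$ are therefore computed pointwise by direct sums and by pushouts along injections. Both are homotopy colimits in $\mathcal V$, by exactness of sums and the long exact homology sequence. ∎

**(a)⇒(b).** Evaluation at $c$ is right Quillen, with left adjoint $K\mapsto K\otimes\mathcal C^c$. The induced evaluation functors on $\mathcal P_\infty$ are jointly conservative, and they preserve colimits by admissibility. By Lemma 2, $\mathcal A$ is dense in $\mathcal P_\infty$.

The functor $-\star D:\mathcal P\to\mathcal M$ is left Quillen. Indeed, its right adjoint $X\mapsto\mathcal M(D-,X)$ preserves fibrations and trivial fibrations because each $Dc$ is cofibrant. It sends the cofibrant weight $K\otimes\mathcal C^c$ to $K\otimes Dc$. Applying its left derived functor to the canonical cone of $W$ gives (b).

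**(b)⇒(c).** Restrict the diagram in (b) along a cofinal functor from a poset, using (F2). Then represent it by a strict diagram in $\mathcal M$, using (F1).

**(c)⇒(d).** A free $\mathcal V$-category on a poset is locally $\mathcal V$-flat. Take $\mathcal M=\mathcal P$. This is a model $\mathcal V$-category. The pushout-product axiom holds because cotensors and fibrations are pointwise. The unit axiom holds because cofibrant weights are pointwise cofibrant.

Take $Dc=\mathbb I^0\otimes\mathcal C^c$, which is cofibrant. For cofibrant $W$ and $K$ we have
$$W\star D\cong\mathbb I^0\otimes W\simeq W,\qquad K\otimes Dc\simeq K\otimes\mathcal C^c .$$
So (c) expresses every object of $\mathcal P_\infty$ as the colimit of a diagram in $\mathcal A$.

**(d)⇒(a).** Let $\mathcal C$ be free on $J^{op}$ for a poset $J$. Then $\mathcal P_\infty\simeq\mathrm{Fun}(J,\mathcal V_\infty)$ by (F1). Each value of $K\otimes\mathcal C^c$ is either $K$ or initial, so Lemma 3 applies.

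**Formula (1).** We use cosimplicial resolutions in the manner of Dugger [Du2]. Let $\mathcal A_0$ be the full subcategory of the ordinary category $\mathcal P$ on the weights
$$\mathbb I^{k_1}\otimes\dots\otimes\mathbb I^{k_m}\otimes K\otimes\mathcal C^c,\qquad m\ge0,\ K\in S.$$
Let $\kappa$ be the canonical cone of $W$ with respect to $\mathcal A_0$.

For $K\in S$, the weight $b=K\otimes\mathcal C^c$ has the cosimplicial resolution $b^\bullet=(\mathbb I^\bullet\otimes K)\otimes\mathcal C^c$, which lies in $\mathcal A_0$. Apply Lemma 1(1) to the ordinary category $\mathcal P$. It shows that each $\mathrm{Hom}(b^n,-)$ sends $\kappa$ to a colimit cone of spaces. All weights are fibrant, so by (F3) the functor $\mathrm{Map}(b,-)$ does too.

Hence $N_{\mathcal A}$ sends the image of $\kappa$ in $\mathcal P_\infty$ to a colimit cone. Since $L_{\mathcal A}N_{\mathcal A}\simeq\mathrm{id}$, that image is itself a colimit cone. All objects of $\kappa$ are cofibrant, so
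$$W\star D\simeq\operatorname*{hocolim}_{(a\to W)\in(\mathcal A_0)_{/W}}a\star D .$$
The Bousfield–Kan formula for this homotopy colimit is (1). ∎

**Enriched $\infty$-categories.** Now let $\mathcal V$ be a presentably monoidal $\infty$-category, $\mathcal C$ a small $\mathcal V$-enriched $\infty$-category, and $\mathcal M$ a presentable $\mathcal V$-module. We use three standard properties of enriched presheaves [He, RZ].

* The evaluation functors are jointly conservative and preserve colimits. Their left adjoints are the tensors with representables.
* The functor $-\star D$ is the colimit-preserving $\mathcal V$-linear extension of $D$.
* Presheaves on the free $\mathcal V$-category on $J^{op}$ are functors $J\to\mathcal V$.

With these, the proofs of the four implications apply unchanged. In (c)⇒(d), take $D$ to be the Yoneda embedding.

## 4. Proof of Theorem B

Let $\mathcal E$ be pointed and $K\in S$. The constant functor $*$ is a retract of $\mathrm{Map}(K,-)$, so it is $S$-generated. Taking the cofibre of $\Sigma^\infty_+*\to\Sigma^\infty_+\mathrm{Map}(K,-)$ shows that
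$$\Sigma^\infty\mathrm{Map}(K,-)\text{ is $S$-generated.}\tag{2}$$

We also use the canonical presentation of spectra [Ku, Lemma 2.1]. For spectra $Y_0\to Y_1\to\cdots$ and integers $0\le d_0<d_1<\cdots$, there is a natural equivalence
$$\operatorname{colim}_k\Sigma^{-d_k}\Sigma^\infty\Omega^\infty\Sigma^{d_k}Y_k\simeq\operatorname{colim}_kY_k.\tag{3}$$

**Part 1.** Fix $g\in G$ and choose such integers with $\Sigma^{-d_k}g\in S$. Apply (3) to the constant sequence on the mapping spectrum $\mathrm{map}(g,X)$. This gives, naturally in $X$,
$$\mathrm{map}(g,X)\simeq\operatorname{colim}_k\Sigma^{-d_k}\Sigma^\infty\mathrm{Map}(\Sigma^{-d_k}g,X).$$
By (2), $\mathrm{map}(g,-)$ is $S$-generated. These functors preserve colimits and are jointly conservative, because $G$ is a set of compact generators. Lemma 1(3) shows that $S$ is dense.

**Part 2.** Let $x\in\pi_dR$ with $d>0$. Apply (3) to the telescope $X\xrightarrow{x}\Sigma^{-d}X\xrightarrow{x}\cdots$ with $d_k=kd$. On underlying spectra this gives
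$$X[x^{-1}]\simeq\operatorname{colim}_k\Sigma^{-kd}\Sigma^\infty\mathrm{Map}(R,X).$$
So the colimit-preserving functor $X\mapsto X[x^{-1}]$ is $\{R\}$-generated.

Suppose $1=\sum x_iy_i$, with homogeneous factors and each $x_i$ of positive degree. If all $X[x_i^{-1}]$ vanish, each element of $\pi_*X$ is killed by a power of every $x_i$. It is then killed by a power of $\sum x_iy_i=1$, so $X=0$. Thus these exact functors are jointly conservative, and $\{R\}$ is dense by Lemma 1(3).

Conversely, suppose the ideal $I$ generated by the elements of positive degree is proper. Choose homogeneous generators $x_1,\dots,x_m$ of $I$. Put $Q_0=R$, $Q_j=Q_{j-1}\otimes_RR/x_j$, and $Q=Q_m$, where $R/x_j$ is the cofibre of multiplication by $x_j$.

The long exact sequences show that each $\pi_*Q_j$ is finitely generated and contains $(\pi_*Q_{j-1})/x_j$. By the graded Nakayama lemma, applied at a maximal homogeneous ideal containing $I$, we get $Q\ne0$.

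The same sequences, with the factors reordered, show that each $x_j^2$ kills $\pi_*Q$. So $\pi_*Q$ has a finite filtration whose quotients are finitely generated $(\pi_*R)/I$-modules. Since $(\pi_*R)/I$ vanishes in positive degrees, $\pi_*Q$ is bounded above.

Some shift $Y\neq0$ of $Q$ therefore has $\mathrm{Map}(R,Y)\simeq *$. The objects $X$ with $\mathrm{Map}(X,Y)\simeq *$ are closed under colimits. They include $R$ but not $Y$. So $R$ does not generate under colimits, and in particular it is not dense.

**Part 3.** The Bousfield–Kuhn functor $\Phi_n$ satisfies $\Phi_n\Omega^\infty\simeq L_{T(n)}$ naturally [Ku, Theorem 1.1]. By a triangle identity, $\Omega^\infty$ is a retract of $\Omega^\infty\Sigma^\infty\Omega^\infty$. Applying $\Phi_n$ gives Kuhn's observation that $L_{T(n)}$ is a retract of $L_{T(n)}\Sigma^\infty\Omega^\infty$. The same holds for $L_{K(n)}\simeq L_{K(n)}L_{T(n)}$.

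Let $L$ be either localization. On local spectra, $\Omega^\infty\simeq\mathrm{Map}(L\mathbb S,-)$. So the identity is a retract of $L\Sigma^\infty\mathrm{Map}(L\mathbb S,-)$. By (2) and Lemma 1(2), it is $\{L\mathbb S\}$-generated. ∎

## 5. Proof of Theorem C

By Theorem A, we must decide in each case when $S$ is dense.

### Simplicial sets

The point is dense in spaces and is a retract of every nonempty space, so Lemma 1(4) gives sufficiency. A colimit of empty spaces is empty, which gives necessity.

### Connective complexes and simplicial modules

Both bases present the connective derived $\infty$-category of $R$. The finitely generated free modules are dense in it, by the rigidification theorem of Badzioch and Bergner [HTT, 5.5.9.3]. Lemma 1(4) gives sufficiency.

For necessity, suppose some $R^{r+1}$ is not a retract of a member of $S$. Increasing $r$, we may assume $r\ge2$. By Lemma 1(4), we may add $0,R,\dots,R^r$ to $S$ and show that the enlarged set is not dense.

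Let $k$ be the fraction field of $R$. Consider the module
$$X=\Big\{x\in R^{r+2}:\sum x_i=0\Big\}\cong R^{r+1}$$
in degree $0$, and put $E=k\otimes X$. We show that $H_{r-1}(k\otimes T_SX)\neq0$. Since $r-1>0$, this implies that $\varepsilon_X$ is not an equivalence.

*Reduction to subspaces.* For $K\in S$, the space $\mathrm{Map}(K,X)$ is the discrete set $\mathrm{Hom}(H_0K,X)$. The image of a map $f$ in this set is free, so it is a retract of $K$. It therefore has rank at most $r$, and it spans a proper subspace of $E$.

Let $B$ be the poset of proper subspaces of $E$. The rule $U\mapsto U\cap X$ defines a functor $B\to S_{/X}$. The space of maps from $f$ to $U\cap X$ over $X$ is contractible if $\operatorname{im}f\subset U$, and is empty otherwise. So this functor has a left adjoint, sending $f$ to the span of its image, and is cofinal. Hence
$$k\otimes T_SX\simeq\operatorname*{hocolim}_{U\in B}U .$$

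The right side is computed by the normalized complex
$$C_p=\bigoplus_{U_0\subsetneq\dots\subsetneq U_p\subsetneq E}U_0,\qquad d=\sum(-1)^id_i .$$
Here $d_i$ omits $U_i$, and $d_0$ uses the inclusion $U_0\subset U_1$. Over finite fields, complexes of this kind were studied by Lusztig [Lu]. Since $\dim E=r+1$ and only chains with $U_0\ne0$ contribute, $C_r=0$. It remains to find a nonzero cycle in $C_{r-1}$.

*The cycle.* For a permutation $\pi$ of $\{1,\dots,r+2\}$, let $E_{\pi,j}\subset E$ consist of the vectors supported in $\{\pi(1),\dots,\pi(j)\}$. It has dimension $j-1$. With $e_i$ the standard basis vectors, put
$$z=\sum_{\pi(1)<\pi(2)}\operatorname{sgn}(\pi)\,\big[\,e_{\pi(1)}-e_{\pi(2)}\,;\ E_{\pi,2}\subset\dots\subset E_{\pi,r+1}\big].$$
Distinct permutations in this sum give distinct chains, so $z\ne0$.

For $i\ge1$, the terms of $d_iz$ cancel in pairs, by exchanging $\pi(i+2)$ and $\pi(i+3)$.

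For $d_0z$, group the terms with the same values $\pi(4),\dots,\pi(r+2)$. Let $a<b<c$ be the three remaining indices. The group has three terms, beginning with $(a,b,c)$, $(a,c,b)$ and $(b,c,a)$. After applying $d_0$ they lie on the same chain. Up to a common sign, their sum is
$$(e_a-e_b)-(e_a-e_c)+(e_b-e_c)=0.$$
So $z$ is a nonzero cycle, and $S$ is not dense.

*Remark.* Over a poset, a sum of at most $r$ representables takes values among $0,R,\dots,R^r$. By Lemma 3, the length of the sums $Dc_1\oplus\dots\oplus Dc_p$ used in [Vo, §2] cannot be bounded either.

### Unbounded complexes

Over a principal ideal domain, every complex is equivalent to the sum of its shifted homology groups. So if $H_nK$ is finitely generated and not torsion, $\Sigma^nR$ is a retract of $K$. Theorem B(1) and Lemma 1(4) give sufficiency.

If the condition fails, there is an $n_0$ with $H_n(k\otimes K)=0$ for all $n<n_0$ and all $K\in S$. This property passes to colimits, and $\Sigma^{n_0-1}R$ does not have it. So $S$ is not dense.

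### Categories

Here $\mathrm{Map}(K,X)$ is the groupoid of functors and natural isomorphisms.

For sufficiency, note that $[0]$ and $[1]$ are retracts of $[2]$. So it is enough to show that $\Delta_{\le2}$ is dense. The subcategory $\Delta$ is dense, because Rezk's classifying diagram is homotopically fully faithful [Re, §3]. By transitivity of Kan extensions [HTT, 4.3.2.8], it remains to show that each $[n]$ is the colimit over $(\Delta_{\le2})_{/[n]}$.

The injections are cofinal in this category, by image factorization. They index the diagram of faces of $\Delta^n$ of dimension at most $2$. The latching maps of that diagram are boundary inclusions, and its colimit is $\mathrm{sk}_2\Delta^n$.

The fundamental category functor $\tau_1$ preserves colimits and sends monomorphisms to cofibrations. So the corresponding diagram in $\mathsf{Cat}$ is projectively cofibrant. Its homotopy colimit is $\tau_1\mathrm{sk}_2\Delta^n=[n]$, as required.

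For necessity, suppose $[2]$ is not a retract of a member of $S$. We may add $[1]$ to $S$. Let $Y$ be the free category on the graph with edges $0\to1$, $1\to2$ and $0\to2$.

Let $f:K\to[2]$ be a functor with $K\in S$. No composable pair in $K$ lies over $0\to1\to2$, since such a pair would give a section of $f$. So $f$ lifts to a functor $K\to Y$ that sends each arrow over $i<j$ to the edge $i\to j$, and all other arrows to identities.

This lift is natural in $K$. It defines a map of set-valued presheaves $N_S[2]\to N_SY$. If $S$ were dense, this map would come from a functor $[2]\to Y$. Testing on $[1]$ shows that this functor sends the three nonidentity arrows to the three edges. That is impossible, because the triangle in $Y$ does not commute. ∎

## 6. Proof of Proposition D

*A class of model structures.* Let $\mathcal N$ be a locally presentable category with a set $G$ of objects. Call a map a weak equivalence if it induces a bijection on $\mathrm{Hom}(g,-)$ for all $g\in G$. These are exactly the maps with the right lifting property against all $\emptyset\to g$ and $g\sqcup g\to g$.

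Take the latter maps as generating cofibrations, and take all maps as fibrations. The small object argument gives a cofibrantly generated model structure whose trivial cofibrations are the isomorphisms.

The diagonal of a weak equivalence is a weak equivalence, so lifts of cofibrations against weak equivalences are unique. Hence every map between cofibrant objects is a cofibration, and cofibrant replacement is a coreflection that inverts exactly the weak equivalences. So $\mathcal N_\infty$ is the ordinary category of cofibrant objects, with colimits computed in $\mathcal N$.

*The base.* Let $\mathcal V$ be the cartesian closed category of sets with an involution $\sigma$, and take $G=\{*\}$. The weak equivalences are the maps that are bijective on fixed points. The cofibrant objects are those with trivial involution.

For any $\mathcal C$, taking $G$ to be the representables gives the projective model structure on $\mathcal P$. The unit is cofibrant, and pushout-products of generating cofibrations are maps between cofibrant objects. So $\mathcal V$ is a monoidal model category and $\mathcal P$ is a model $\mathcal V$-category.

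*The weight.* Let $\mathcal C$ have objects $a,b,c$. Its only morphisms other than identities are
$$\mathcal C(a,b)=\{x,\sigma x\},\qquad\mathcal C(b,c)=\{f,g\},\qquad\mathcal C(a,c)=\{u,\sigma u\}.$$
Each of these sets has two elements, and $\sigma$ fixes $f$ and $g$. Composition is determined equivariantly by $fx=u$ and $gx=\sigma u$.

The coequalizer of $f,g:\mathcal C^b\rightrightarrows\mathcal C^c$ is the terminal weight $1$, which is therefore cofibrant. So is the pushout
$$W=1\sqcup_{\mathcal C^a}1 .$$
The set $Wa$ has one element, and the restriction of $W$ to $\{b,c\}$ is $1\sqcup1$. Take $\mathcal M=\mathcal P$ and let $D$ be the Yoneda embedding, so that $W\star D=W$.

*No decomposition exists.* Suppose $W$ is the homotopy colimit of a diagram of weights $K\times\mathcal C^d$ with $K$ cofibrant. By our description of $\mathcal P_\infty$, it is the ordinary colimit of such a diagram $Z$.

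There are no maps in either direction between a nonempty term with $d=a$ and a nonempty term with $d\in\{b,c\}$. Indeed, $\mathcal C(a,b)$ and $\mathcal C(a,c)$ have no fixed points, while $\mathcal C(b,a)$ and $\mathcal C(c,a)$ are empty. So $Z$ is the coproduct of two subdiagrams, and $W=W'\sqcup W''$. Here $W'$ is a colimit of terms with $d=a$, and $W''$ is a colimit of terms with $d\in\{b,c\}$.

The weight $W'$ is empty at $b$ and $c$, so $W''$ restricts to $1\sqcup1$ on $\{b,c\}$. The weight $W''$ is the left Kan extension of this restriction, since that property holds for each of its terms and passes to colimits.

By the coequalizer presentation above, the left Kan extension of the terminal weight on $\{b,c\}$ is $1$. Hence $W''=1\sqcup1$, and $Wa$ has at least two elements. This is a contradiction. ∎
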